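# BRST pencil, zero curvature, and nilpotent Darboux transformations for the Drinfeld–Sokolov–ghost hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a ghost extension of the Drinfeld–Sokolov hierarchy of an arbitrary complex simple Lie algebra. For $\mathfrak{sl}_2$ it is the KdV–ghost system of two-dimensional BF theory. The flows and a pencil of two BRST differentials form a single flat connection. We prove that a finite-dimensional family of Darboux matrices has a lift intertwining both differentials if and only if its tangent spaces are stable under multiplication by the spectral parameter. The lift is then unique, and it commutes with all flows and with infinitely many ghost shifts. Every rational Darboux matrix, whatever the number and order of its poles, belongs to such a family. The transformed ghost is given by a residue formula, which produces every ghost solution on the new background. We deduce that every nondegenerate periodic Darboux transformation is a Poisson map for both Drinfeld–Sokolov brackets. For KdV, the known nilpotent Darboux transformation is shown to close on the undifferentiated ghost and to commute with the BRST symmetry.

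PACS: 02.30.Ik; 02.30.Jr; 11.30.-j

## 1 Introduction

The Korteweg–de Vries (KdV) equation is the simplest member of the integrable hierarchies that Drinfeld and Sokolov attached to simple Lie algebras [1]. Each of these hierarchies has a zero-curvature representation and two compatible Poisson brackets. Its Darboux transformations are gauge transformations rational in the spectral parameter, and they can be constructed by loop group factorization [2, 3].

Flat connections also describe the classical solutions of two-dimensional BF theory. By partially fixing the gauge in the $SL(2,\mathbb R)$ model, Restuccia and Sotomayor [4] obtained the KdV–ghost system
$$u_t=u_{xxx}+3uu_x,\qquad C_t=C_{xxx}+3uC_x, \tag{1}$$
where $C$ is odd. It is invariant under the BRST transformation
$$\hat\delta u=C_{xxx}+2uC_x+u_xC,\qquad \hat\delta C=CC_x. \tag{2}$$
In the geometry of differential equations, (1) is the cotangent covering of KdV [5], and (2) is the homological vector field of its second Hamiltonian operator [6].

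Restuccia, Rosales-Gómez and Sotomayor [7] found a shift symmetry of (1) and lifted the elementary Darboux transformation to the ghost sector. Their theorem concerns the equations for $u$ and $v=C_x$. In the equation for $C$ it leaves an undetermined term $\tilde\Gamma(t)$, and its relation to (2) is not examined. Its iteration requires a particular solution of an auxiliary system at every step.

On the Hamiltonian side, Flaschka and McLaughlin showed that the Bäcklund transformation of KdV is canonical [8]. Tabachnikov proved that it preserves both structures of the periodic problem [9]. For Gelfand–Dickey operators, the Miura map and the associated Bäcklund transformation were studied in [10, 11]. Canonicity was also established for $SL(2)$ $r$-matrix systems [12] and for Hecke modifications of Hitchin systems [13].

The present work treats all simple Lie algebras, all flows and all rational Darboux matrices. We first place the BRST operator $s_0$ in a pencil $s=s_0+\lambda s_1$, where $\lambda$ is the spectral parameter. The ghost then becomes one more component of the Lax connection, and a Darboux matrix acts on it by a gauge transformation.

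Our main result, Theorem 1, determines exactly when this gives a BRST-equivariant transformation and shows that there is no other. Theorem 2 gives the transformed ghost in closed form and proves that every ghost is reached. Theorem 3 identifies the lift with the cotangent lift and deduces that both Poisson brackets are preserved. The links obtained are
$$\text{BRST pencil}\ \longleftrightarrow\ \text{odd component of the Lax connection},$$
$$\text{equivariant Darboux lift}\ \longleftrightarrow\ \lambda\text{-stable tangent spaces},$$
$$\text{ghost transformation}\ \longleftrightarrow\ \text{bi-Poisson map}.$$

Section 2 constructs the hierarchy and its symmetries, and Section 3 describes the Darboux matrices. Section 4 proves the nilpotent Darboux theorem. Section 5 contains the residue formula and the Poisson property. Examples are given in Section 6, and Section 7 discusses the results.

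## 2 The Drinfeld–Sokolov–ghost hierarchy and the BRST and shift symmetries

### 2.1 The bosonic hierarchy

Let $\mathfrak g$ be a complex simple Lie algebra with invariant form $(\,,)$, adjoint group $G$ and Coxeter number $h$. Matrices are taken in the adjoint representation, and all brackets are graded.

Write $\mathfrak g=\bigoplus_{|k|<h}\mathfrak g_k$ for the gradation by height, and put $\mathfrak n=\mathfrak g_{>0}$, $\mathfrak b=\mathfrak g_{\ge0}$, $N=\exp\mathfrak n$. Let $f\in\mathfrak g_{-1}$ be a principal nilpotent and $e\in\mathfrak g_{h-1}$ a highest root vector. Fix a graded subspace $V$ with $\mathfrak b=V\oplus[f,\mathfrak n]$. Set
$$\hat{\mathfrak g}=\mathfrak g((\lambda^{-1})),\quad L=\mathfrak g[\lambda],\quad \hat{\mathfrak n}=\mathfrak n+\lambda^{-1}\mathfrak g[[\lambda^{-1}]],\quad \hat{\mathfrak b}=\mathfrak b+\hat{\mathfrak n},\quad \hat N=\exp\hat{\mathfrak n}.$$
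The principal degree of $\lambda^j\mathfrak g_k$ is $jh-k$. Thus $\Lambda=f+\lambda e$ has degree $1$, while $\hat{\mathfrak n}$ and $\hat{\mathfrak b}$ are the parts of degree $<0$ and $\le 0$. The algebra in which coefficients lie is omitted from the notation.

The element $f+e$ is regular semisimple [14]. Hence the centralizer $\mathfrak a$ of $\Lambda$ is abelian, and $\hat{\mathfrak g}=\mathfrak a\oplus[\Lambda,\hat{\mathfrak g}]$.

For an even field $q\in V$ put
$$A=\Lambda+q,\qquad D=D_x,\qquad \nabla=D+\operatorname{ad}A.$$
We use three results from [1, §6]. They are algebraic and hold over any commutative differential algebra.

**(DS1)** For $b\in\mathfrak b$ there is a unique $g\in N$ that conjugates $D+\Lambda+b$ into the form $D+\Lambda+q$ with $q\in V$. It is a differential polynomial in $b$.

**(DS2)** There is $U\in\hat N$, with coefficients differential polynomials in $q$, such that $D+A=U(D+\Lambda+H)U^{-1}$ and $H\in\mathfrak a\cap\hat{\mathfrak n}$. For $a\in\mathfrak a$, the series $R_a=UaU^{-1}$ is the same for every $U\in\hat N$ with this property.

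**(DS3)** There is a unique $B_a\in L$ with $B_a-R_a\in\hat{\mathfrak n}$ and $\nabla B_a\in V$. The flows $D_aq=\nabla B_a$ commute, and $D_aB_b-D_bB_a+[B_a,B_b]=0$.

In particular $B_\Lambda=A$. We shall also need the implication
$$\nabla y=0\quad\Longrightarrow\quad y=UkU^{-1},\quad k\in\mathfrak a,\quad Dk=0. \tag{3}$$
Indeed, the component of $U^{-1}yU$ in $[\Lambda,\hat{\mathfrak g}]$ is annihilated by $D+\operatorname{ad}(\Lambda+H)$. Its term of highest degree commutes with $\Lambda$, so it vanishes.

### 2.2 The ghost field

The ghost is an odd field $C$ with values in $V^*=\mathfrak g/V^\perp$. Let $\pi:\mathfrak g\to V^*$ be the projection, and note that $\pi(\mathfrak n)=0$.

**Lemma 1.** *There is a unique $c=c[q,C]\in L$ with $\pi c=C$ and $\nabla c\in V[\lambda]$. It belongs to $\mathfrak g+\lambda\mathfrak n=L\cap\lambda\hat{\mathfrak n}$. In particular, if $y\in L$, $\pi y=0$ and $\nabla y\in V[\lambda]$, then $y=0$.*

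*Proof.* Since $\mathfrak g=V\oplus[f,\mathfrak g]$, we have $\mathfrak g=V^\perp\oplus\ker\operatorname{ad}f$. Hence $\operatorname{ad}f:V^\perp\to\mathfrak g/V$ is bijective. It lowers the height by one, whereas $\nabla-\operatorname{ad}f$ does not lower it. By triangularity, $\nabla:V^\perp[\lambda]\to(\mathfrak g/V)[\lambda]$ is bijective. This gives existence and uniqueness.

The same argument gives $\mathfrak b=V\oplus\nabla\mathfrak n$, and $\nabla$ is independent of $\lambda$ on $\mathfrak n$ because $[e,\mathfrak n]=0$. Let $c_0=c|_{\lambda=0}$. Since $[e,c_0]\in\mathfrak b$, there is $c_1\in\mathfrak n$ with $[e,c_0]+\nabla c_1\in V$. By uniqueness, $c=c_0+\lambda c_1$. ∎

We may therefore write
$$\nabla c=P_0C+\lambda P_1C. \tag{4}$$
The element $c$ is the gradient used in the Hamiltonian reduction of [1]. Thus $P_0$ and $P_1$ are, up to sign, the two Drinfeld–Sokolov Hamiltonian operators.

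### 2.3 The BRST pencil, the flows and the shifts

Let $\mathcal A$ be the algebra of differential polynomials in $q$ and $C$. Put $s=s_0+\lambda s_1$ and $Q_a=B_a-\lambda B_{a/\lambda}$. We define derivations commuting with $D$ by
$$\begin{aligned}
sq&=\nabla c,& sC&=-\pi(c^2),\\
D_aq&=\nabla B_a,& D_aC&=\pi\big(sB_a+[c,B_a]\big),\\
S_aq&=0,& S_aC&=\pi Q_a .
\end{aligned} \tag{5}$$
The second line is the *Drinfeld–Sokolov–ghost hierarchy*. The odd derivations $s_0,s_1$ are its BRST differentials, and the odd derivations $S_a$ are its shifts.

**Proposition 1 (Zero-curvature representation).** *The derivations $s_0,s_1,D_a,S_a$ are well defined and independent of $\lambda$, and $D_\Lambda=D$. The derivations $s_0,s_1,D_a$ supercommute, and so do the operators $s+c$ and $D_a+B_a$. In particular,*
$$sc=-c^2,\qquad D_ac=sB_a+[c,B_a]. \tag{6}$$
*Moreover $S_ac=Q_a$, and*
$$[S_a,s]=D_a-\lambda D_{a/\lambda},\qquad [S_a,D_b]=[S_a,S_b]=0. \tag{7}$$

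*Proof.* The coefficient of $\lambda^2$ in $c^2$ lies in $\mathfrak n$, so $sC$ is affine in $\lambda$. We have
$$s^2q=\nabla(sc+c^2)\in V[\lambda],\qquad \pi(sc+c^2)=0.$$
Lemma 1 gives $sc=-c^2$. Hence $s^2q=0$ and $s^2c=0$, so $s^2=0$.

Next, $y=sR_a+[c,R_a]$ satisfies $\nabla y=0$, and $U^{-1}yU\in[a,\hat{\mathfrak g}]\subset[\Lambda,\hat{\mathfrak g}]$. By (3), $y=0$. Therefore
$$sB_a+[c,B_a]=(s+\operatorname{ad}c)(B_a-R_a)\in L\cap\lambda\hat{\mathfrak n},$$
and $D_aC$ is independent of $\lambda$. For $a=\Lambda$ the left side is $Dc$.

The curvature $F=D_ac-sB_a-[c,B_a]$ satisfies $\pi F=0$ and $\nabla F=[D_a,s]q\in V[\lambda]$. Thus $F=0$ and $[D_a,s]q=0$. Applying $s$ to $F=0$ gives $[D_a,s]c=0$. By (DS3), $[D_a,D_b]=[D_a+B_a,D_b+B_b]$. This derivation commutes with $s$ and with $s+c$, so it annihilates $c$ as well as $q$.

Finally, $R_a=\lambda R_{a/\lambda}$ implies $Q_a\in L\cap\lambda\hat{\mathfrak n}$. So $S_aC$ is independent of $\lambda$. Since $\nabla Q_a\in V[\lambda]$, Lemma 1 gives $S_ac=Q_a$. Then $[S_a,s]q=\nabla Q_a$ and $[S_a,s]c=sQ_a+[c,Q_a]$, which is the first relation in (7). By (DS3),
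$$[D_b,S_a]c=D_bQ_a-(D_a-\lambda D_{a/\lambda})B_b-[Q_a,B_b]=0.$$
The last relation holds because $Q_a$ depends only on $q$. ∎

### 2.4 The KdV case

For $\mathfrak{sl}_2$, in the defining representation,
$$A=\begin{pmatrix}0&\lambda-\frac u2\\1&0\end{pmatrix},\qquad
c=\begin{pmatrix}-\frac12C_x&(\lambda-\frac u2)C-\frac12C_{xx}\\ C&\frac12C_x\end{pmatrix}.$$
Then (5) gives
$$su=C_{xxx}+2uC_x+u_xC-4\lambda C_x,\qquad sC=CC_x.$$
Thus $s_0$ is the BRST transformation (2).

For $a=4\lambda\Lambda$, the matrix $B_a$ is obtained from $c$ by replacing $C$ with $4\lambda+u$. The ghost flow is
$$C_t=su-u_xC+(4\lambda+u)C_x=C_{xxx}+3uC_x,$$
and we recover (1). The shift $S_\Lambda C=1$ and the relation $[S_\Lambda,s_0]=D$ are those found in [7].

## 3 Darboux matrices and Darboux families

### 3.1 Normalization at infinity

Fix $a\in\mathfrak a$. Let $q,\tilde q$ be smooth complex-valued solutions of $q_t=D_aq$ on a rectangle. The choice $a=0$, with no dependence on $t$, is allowed.

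A *Darboux matrix* from $q$ to $\tilde q$ is a $G$-valued function $\mathcal T(x,t,\lambda)$ that conjugates $\partial_x+A$ and $\partial_t+B_a$ into $\partial_x+\tilde A$ and $\partial_t+\tilde B_a$. We require that $m\mathcal T$ and $m\mathcal T^{-1}$ be polynomials in $\lambda$ with smooth coefficients, for some monic scalar polynomial $m(\lambda)$.

A loop is *normalized* if its expansion at infinity lies in $\hat N\omega$. Here $\omega$ is a $G$-valued Laurent polynomial in $\lambda$ that preserves the principal degree and commutes with $\mathfrak a$. Normalized loops preserve $\hat{\mathfrak n}$ and $\Lambda+\hat{\mathfrak b}$ under conjugation.

**Lemma 2.** *Every Darboux matrix is normalized, with $\omega$ independent of $x$ and $t$.*

*Proof.* The series $Z=\tilde U^{-1}\mathcal TU$ satisfies
$$Z_x+[\Lambda,Z]+\tilde HZ-ZH=0.$$
Let $\rho$ be the element of $\mathfrak g_0$ that acts on $\mathfrak g_k$ by $k$. Substitute $\lambda=z^h$ and conjugate by $z^{-\rho}$. The principal degree becomes the power of $z$, and $\Lambda$ becomes $z(f+e)$.

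The kernel and the image of $\operatorname{ad}(f+e)$ in $\operatorname{End}\mathfrak g$ are complementary. Both are stable under multiplication by $H$ and $\tilde H$. As in the proof of (3), the component of $Z$ in the image vanishes. Thus $Z$ takes values in the maximal torus $\mathsf T$ centralizing $f+e$. At each point $(x,t)$ we can write
$$Z=z^\nu Z_0\exp y,\qquad y=O(z^{-1}),$$
with $\nu$ a cocharacter and $Z_0\in\mathsf T$.

Put $\epsilon=\exp(2\pi i/h)$ and $w=\epsilon^\rho$. The element $w$ normalizes $\mathsf T$, and $Z(\epsilon z)=w^{-1}Z(z)w$. A vector fixed by $w$ lies in $\mathfrak g_0$, and no nonzero element of $\mathfrak g_0$ commutes with $f+e$. Hence $\nu=0$, and $Z_0$ lies in the finite group $\mathsf T^w$. By continuity, $Z_0$ is constant.

On returning to the variable $\lambda$, $Z_0$ becomes a loop $\omega$ of the required kind and $y$ becomes an element of $\hat{\mathfrak n}$. ∎

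### 3.2 Darboux families

Write $\langle y\rangle$ for the class of $y$ in the $\mathbb C[\lambda]$-module $\hat{\mathfrak g}/L$. For rational $y$, this class records the principal parts at the finite poles.

Let $X$ be a complex manifold with local coordinates $p^1,\dots,p^d$, and let $T(p)\in\hat N\omega$ be a family of rational loops. We assume that $mT$ and $mT^{-1}$ are polynomials with holomorphic coefficients. The monic polynomial $m$ may now depend holomorphically on $p$, so the poles may move. Put
$$\tau_k=\frac{\partial T}{\partial p^k}T^{-1}\in\hat{\mathfrak n},\qquad E_p=\operatorname{span}\{\langle\tau_1\rangle,\dots,\langle\tau_d\rangle\}.$$

We call $(X,T)$ a *Darboux family* if, for every $p$, the $\langle\tau_k\rangle$ are linearly independent and $\langle TLT^{-1}\rangle\subset E_p$. Then $E_p$ is identified with the tangent space of $X$. The family is *stable* if $\lambda E_p\subset E_p$ for every $p$.

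**Proposition 2.** *Every normalized rational loop $T_0$ determines a Darboux family with $E_p=\langle TLT^{-1}\rangle$. This family is stable. Every Darboux matrix has the form $\mathcal T=gT(p)$ for such a family, with smooth functions $g(x,t)\in N$ and $p(x,t)\in X$.*

*Proof.* Let $\mathcal G$ be the group of entire maps $\mathbb C\to G$, and let $J=G(\mathbb C[\lambda]/(m^2))$. The group $J$ is connected, so products of exponentials give local holomorphic sections of $\mathcal G\to J$.

For $\psi\in\mathcal G$, the principal parts of $T_0\psi T_0^{-1}$ depend only on the image of $\psi$ in $J$. Their vanishing defines a closed subgroup $J_0$. Hence the cosets $\mathcal GT_0\psi$ form the complex manifold $J_0\backslash J$.

Let $X$ be the set of cosets containing a rational loop $T$ with $T\omega^{-1}=1+O(\lambda^{-1})$. This loop is unique by Liouville's theorem. On a large circle,
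$$T_0\psi\omega^{-1}=\tilde\psi\cdot T\omega^{-1},\qquad\tilde\psi\in\mathcal G,$$
is a Birkhoff factorization with trivial middle factor. Conversely, every such factorization has this form: $T=\tilde\psi^{-1}T_0\psi$ is meromorphic on the sphere, and $\tilde\psi=T_0\psi T^{-1}$ is entire.

The loops admitting such a factorization form an open set, on which the factors are holomorphic [15, Ch. 8]. Hence $X$ is open and $T$ depends holomorphically on $p\in X$. Also $mT^{\pm1}$ are entire and rational, hence polynomial.

Vary $\psi$ to $\psi\exp(\varepsilon y)$ with $y\in L$. Then
$$\delta T\,T^{-1}=TyT^{-1}-\tilde\psi^{-1}\delta\tilde\psi .$$
The last term is entire and rational, hence polynomial. The tangent vector is therefore sent to $\langle TyT^{-1}\rangle$. This class vanishes exactly when $T_0\psi y\psi^{-1}T_0^{-1}$ has no finite pole, that is, when the tangent vector is zero. This proves the first assertion. Stability holds because $TLT^{-1}$ is a $\mathbb C[\lambda]$-module.

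Now let $T_0$ be the value of a Darboux matrix $\mathcal T$ at a base point. Define $\Psi$, entire in $\lambda$, by
$$\Psi_x=-A\Psi,\qquad \Psi_t=-B_a\Psi,\qquad \Psi=1\ \text{at the base point}, \tag{8}$$
and define $\tilde\Psi$ likewise. Then $\mathcal T=\tilde\Psi T_0\Psi^{-1}$. By Lemma 2, $\mathcal T\omega^{-1}$ has a value $g\in N$ at infinity. Thus $p=\mathcal GT_0\Psi^{-1}$ lies in $X$, and $g^{-1}\mathcal T=T(p)$. ∎

## 4 Nilpotent Darboux transformation

Fix a Darboux family. In a chart of $X$, let $\mathcal B$ be the algebra obtained from $\mathcal A$ by adjoining holomorphic functions of $p$ and odd variables $\eta^1,\dots,\eta^d$. The $\eta^k$ transform as $dp^k$, and derivations obey the chain rule in $p$.

If $Y+M$ is one of the operators $D_a+B_a$ or $s+c$, we write
$$T(Y+M)T^{-1}=Y+T*M,\qquad T*M=TMT^{-1}-(YT)T^{-1}.$$

### 4.1 Nilpotent lift of the Riccati system

We extend $D_a$ to $p$ by requiring $T*B_a$ to be polynomial:
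$$\sum_k(D_ap^k)\langle\tau_k\rangle=\langle TB_aT^{-1}\rangle. \tag{9}$$
These are the Riccati equations of the family. Their nilpotent lift is
$$s_1p^k=\eta^k,\qquad s_1\eta^k=0,\qquad D_a\eta^k=s_1(D_ap^k). \tag{10}$$
Thus $\eta$ solves the linearization of (9) in the direction $s_1q=P_1C$. For the shifts we set
$$S_ap^k=0,\qquad S_a\eta^k=-D_{a/\lambda}p^k .$$

If the family is stable, we also extend $s_0$ by
$$\sum_k(s_0p^k)\langle\tau_k\rangle=\langle TcT^{-1}\rangle-\sum_k\eta^k\lambda\langle\tau_k\rangle,\qquad s_0\eta^k=-s_1(s_0p^k). \tag{11}$$
The first equation says that $T*c$ is polynomial. By Cramer's rule, the solutions of (9) and (11) are holomorphic in $p$.

### 4.2 Compatibility of the auxiliary system

**Lemma 3.** *The derivations $D_a$ and $s_1$ supercommute on $\mathcal B$. If the family is stable, all the relations among $s_0,s_1,D_a,S_a$ in Proposition 1 hold on $\mathcal B$.*

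*Proof.* The definitions give, on the generators,
$$s_1^2=0,\qquad [s_1,D_a]=[s_1,s_0]=0,\qquad [s_1,S_a]=-D_{a/\lambda}.$$
Since $\eta=s_1p$, a derivation vanishes if it annihilates $\mathcal A$ and $p$ and supercommutes with $s_1$.

Let $Y+M$ and $Y'+M'$ be among the operators $D_a+B_a$ and, in the stable case, $s+c$. Put $\Xi=[Y,Y']$. This derivation annihilates $\mathcal A$ and supercommutes with $s_1$. It is independent of $\lambda$, because the terms containing $s_1$ drop out.

By Proposition 1, $[Y+M,Y'+M']=\Xi$. Conjugating by $T$ gives
$$[Y+T*M,\;Y'+T*M']=\Xi-(\Xi T)T^{-1}.$$
The left side is $\Xi$ plus a polynomial in $\lambda$. Hence $\sum_k(\Xi p^k)\langle\tau_k\rangle=0$. Thus $\Xi p=0$, and $\Xi=0$.

Applying $S_a$ to the first equation of (11) gives
$$\sum_k(S_as_0p^k)\langle\tau_k\rangle=\langle TQ_aT^{-1}\rangle+\lambda\langle TB_{a/\lambda}T^{-1}\rangle=\langle TB_aT^{-1}\rangle .$$
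So $[S_a,s_0]-D_a$ annihilates $p$. The same is clear for $[S_a,D_b]$ and $[S_a,S_b]$. All three annihilate $\mathcal A$ and supercommute with $s_1$ by the Jacobi identity. Hence they vanish. ∎

### 4.3 The bosonic transformation

The element $T*A$ is polynomial and belongs to $\Lambda+\hat{\mathfrak b}$. It therefore belongs to $\Lambda+\mathfrak b$. By (DS1) there is a unique $g\in N$, depending on $p$ and the derivatives of $q$, such that
$$\mathcal T=gT,\qquad \mathcal T*A=\Lambda+\tilde q,\qquad\tilde q\in V.$$
A tilde will denote evaluation at $\tilde q$.

**Lemma 4.** *For all $a$ we have $\mathcal T*B_a=\tilde B_a$ and $D_a\tilde q=\tilde\nabla\tilde B_a$.*

*Proof.* The series $\mathcal TU\omega^{-1}\in\hat N$ has property (DS2) for $\tilde q$. Hence $\tilde R_a=\mathcal TR_a\mathcal T^{-1}$, and
$$\mathcal T*B_a-\tilde R_a=\mathcal T(B_a-R_a)\mathcal T^{-1}-(D_a\mathcal T)\mathcal T^{-1}\in\hat{\mathfrak n}.$$
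The element $\mathcal T*B_a$ is polynomial. By Lemma 3, the conjugated zero-curvature equation reads $\tilde\nabla(\mathcal T*B_a)=D_a\tilde q\in V$. By (DS3), these properties characterize $\tilde B_a$. ∎

Conversely, for a Darboux matrix $gT(p)$ as in Proposition 2, the function $p$ solves (9) and $g$ is the element just defined.

The next lemma will give uniqueness of the lift.

**Lemma 5.** *Let $y\in\hat{\mathfrak g}$ have coefficients in $\mathcal B$. Suppose that $m^jy$ is polynomial for some $j$ and that $\nabla y=0$. Then $y=0$.*

*Proof.* Evaluate $y$ on a smooth complex $q$, a smooth odd $C$, and a solution $(p,\eta)$ of the spatial equations (9), (10) on a short interval $[0,\ell]$. The generators of $\mathcal B$ can be given arbitrary values at $x=0$. By (3), $y=UkU^{-1}$ with $k$ constant.

Replace $q$ by $q+\varepsilon\,\delta q$, with $\delta q$ supported in $(0,\ell)$. Keep $C$, $p(0)$ and $\eta(0)$ fixed. Then $y(0)$ is unchanged, and so is $k$. Since $U$ is local in $q$, $y(\ell)$ is unchanged as well.

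As $y$ is rational, we may give $\lambda$ a large numerical value. Then $y(\ell)=\Psi(\ell)y(0)\Psi(\ell)^{-1}$, where $\Psi_x=-A\Psi$ and $\Psi(0)=1$. Differentiation in $\varepsilon$ yields
$$\int_0^\ell\Psi^{-1}[\delta q,y]\Psi\,dx=0 .$$
Hence $[v,y]=0$ for all $v\in V$, and therefore $[\nabla^iv,y]=0$ for all $i$. Since $\mathfrak g=\sum_i(\operatorname{ad}f)^iV$, triangularity shows that the $\nabla^iv$ span $\mathfrak g$ at each point. Thus $y=0$. ∎

### 4.4 The nilpotent Darboux theorem

**Theorem 1 (BRST-equivariant Darboux transformation).** *Let $(X,T)$ be a Darboux family.*

*(a) Suppose that the family is stable. Then*
$$\tilde C=\pi\big(\mathcal Tc\mathcal T^{-1}-(s\mathcal T)\mathcal T^{-1}\big) \tag{12}$$
*is independent of $\lambda$. The substitution $(q,C)\mapsto(\tilde q,\tilde C)$ is a homomorphism $\mathcal A\to\mathcal B$ that commutes with every flow $D_a$, every shift $S_a$, and both BRST differentials.*

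*(b) Conversely, let $s_0$ be extended in any way to an odd derivation of $\mathcal B$ that supercommutes with $D$ and $s_1$. Suppose that some odd $\tilde C\in V^*\otimes\mathcal B$ satisfies $s_i\tilde q=\tilde P_i\tilde C$ for $i=0,1$. Then the family is stable, $s_0$ is given by (11), and $\tilde C$ is given by (12).*

*Proof.* (a) Put $\tilde c=\mathcal T*c$. It is polynomial by (11). It lies in $\lambda\hat{\mathfrak n}$, because $c\in\lambda\hat{\mathfrak n}$, $\mathcal T$ is normalized, and $(s_i\mathcal T)\mathcal T^{-1}\in\hat{\mathfrak n}$. Hence $\tilde c\in\mathfrak g+\lambda\mathfrak n$, and $\tilde C=\pi\tilde c$ is independent of $\lambda$.

By Lemma 3, the operators $s+c$ and $D_a+B_a$ supercommute over $\mathcal B$. Conjugating by $\mathcal T$ and using Lemma 4, we obtain
$$s\tilde q=\tilde\nabla\tilde c,\qquad s\tilde c=-\tilde c^{\,2},\qquad D_a\tilde c=s\tilde B_a+[\tilde c,\tilde B_a].$$
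The first identity shows that $\tilde\nabla\tilde c\in V[\lambda]$. By Lemma 1, $\tilde c=c[\tilde q,\tilde C]$. Applying $\pi$ to the other two gives the first two lines of (5) for $(\tilde q,\tilde C)$.

Finally, $S_a\mathcal T=0$ and $S_a\tilde q=0$. By (7) and Lemma 4,
$$S_a\tilde c=\mathcal TQ_a\mathcal T^{-1}-([S_a,s]\mathcal T)\mathcal T^{-1}=\tilde B_a-\lambda\tilde B_{a/\lambda}.$$
This is the third line of (5).

(b) Since $[D,s]=0$, conjugation gives $s\tilde q=\tilde\nabla(\mathcal T*c)$, whether or not $\mathcal T*c$ is polynomial. By hypothesis, $s\tilde q=\tilde\nabla c[\tilde q,\tilde C]$. Lemma 5 applies to
$$y=\mathcal T^{-1}\big(\mathcal T*c-c[\tilde q,\tilde C]\big)\mathcal T$$
and gives $\mathcal T*c=c[\tilde q,\tilde C]$. This proves (12).

It also shows that $T*c$ is polynomial, which is the first equation of (11). The coefficient of $\eta^k$ in that equation gives $\lambda\langle\tau_k\rangle\in E_p$. The second equation of (11) is $[s_0,s_1]p=0$. ∎

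In terms of solutions, let $(q,C)$ be a Grassmann-valued solution of any flow of the hierarchy. By Lemma 3, the auxiliary system (9), (10) has a unique local solution for any initial value of $(p,\eta)$. For a stable family, $(\tilde q,\tilde C)$ solves the same flow. If a BRST transformation or a shift is applied to $(q,C,p,\eta)$, then $(\tilde q,\tilde C)$ undergoes the same transformation. By Proposition 2, this covers every Darboux matrix.

## 5 Closed form and the Poisson property

In this section $\mathcal T$ is a Darboux matrix between complex-valued solutions, and $(X,T)$ is the family of Proposition 2. The equations for $C$ and $\eta$ are linear, so their Grassmann components can be treated as ordinary functions.

### 5.1 The residue formula

Put $L'=\mathcal TL\mathcal T^{-1}$ and $\tilde\nabla_b=D_b+\operatorname{ad}\tilde B_b$. Here $b=\Lambda$ or $b=a$ gives the $x$- or $t$-direction. These operators preserve $L$ and $L'$. They define a flat connection on the rank $d$ bundle $E=(L+L')/L$.

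Let $Y$ be an infinitesimal variation of $(q,p)$ that preserves the Riccati equations. Then
$$\sigma_Y:=(Y\mathcal T)\mathcal T^{-1}\in\hat{\mathfrak n}\cap(L+L'),\qquad Y\tilde B_b=\mathcal T(YB_b)\mathcal T^{-1}-\tilde\nabla_b\sigma_Y. \tag{13}$$
We write $\sigma_i$ for $\sigma_{s_i}$.

The map $\eta\mapsto\langle\sigma_1\rangle=\sum_k\eta^k\langle g\tau_kg^{-1}\rangle$ is an isomorphism onto $E$. Equation (9) is equivalent to $\langle\mathcal T*B_b\rangle=0$. Its linearization (10) is therefore equivalent to
$$\tilde\nabla_b\langle\sigma_1\rangle=\langle\mathcal T(s_1B_b)\mathcal T^{-1}\rangle,\qquad b=\Lambda,a. \tag{14}$$

Let $y_{(j)}$ denote the coefficient of $\lambda^j$ in the expansion of $y$ at infinity. We have $\tilde c=\mathcal Tc\mathcal T^{-1}-\sigma_0-\lambda\sigma_1$ and $(\sigma_0)_{(0)}\in\mathfrak n$. Hence
$$\tilde C=\pi\big((\mathcal Tc\mathcal T^{-1})_{(0)}-(\sigma_1)_{(-1)}\big). \tag{15}$$

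Let $C$ solve the ghost equation on the background $q$. Applying $s_1$ to the zero-curvature equation shows that there is a function $\Omega$, entire in $\lambda$ and zero at the base point, with
$$d\Omega=\Psi^{-1}\big(s_1A\,dx+s_1B_a\,dt\big)\Psi ,$$
where $\Psi$ is given by (8). This is a matrix form of the usual squared eigenfunction potential.

**Theorem 2 (Closed form and completeness).** *The transforms of $C$ under $\mathcal T$ are exactly*
$$\tilde C=\pi\Big((\mathcal Tc\mathcal T^{-1})_{(0)}-\sum_{m(\alpha)=0}\operatorname*{Res}_{\lambda=\alpha}\ \mathcal T\Psi(\Omega+\zeta)\Psi^{-1}\mathcal T^{-1}\Big), \tag{16}$$
*where $\zeta\in L$ is odd and independent of $x$ and $t$. Every solution of the ghost equation on the background $\tilde q$ has this form for some $C$ and $\zeta$.*

*Proof.* The function $\Sigma=\mathcal T\Psi(\Omega+\zeta)\Psi^{-1}\mathcal T^{-1}$ satisfies $\tilde\nabla_b\Sigma=\mathcal T(s_1B_b)\mathcal T^{-1}$. Its principal parts are unchanged if $\Psi(\Omega+\zeta)\Psi^{-1}$ is replaced by a polynomial congruent to it modulo $m^2$. Their sum is therefore a section of $E$, and it solves (14).

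At the base point this section is $\langle T_0\zeta T_0^{-1}\rangle$, an arbitrary element of the fibre. So we obtain all solutions of (14). The coefficient of $\lambda^{-1}$ in a sum of principal parts is the sum of the residues. Thus (15) gives (16).

Now let $\tilde C$ be any ghost solution on $\tilde q$. Transform it by the Darboux matrix $\mathcal T^{-1}$. This gives a ghost solution $C$ on $q$ and elements $\sigma_i'\in\hat{\mathfrak n}\cap(L+\mathcal T^{-1}L\mathcal T)$ such that
$$c=\mathcal T^{-1}\tilde c\,\mathcal T-\sigma_0'-\lambda\sigma_1',\qquad s_1B_b=\mathcal T^{-1}(s_1\tilde B_b)\mathcal T-\nabla_b\sigma_1' .$$
Put $\sigma_i=-\mathcal T\sigma_i'\mathcal T^{-1}\in\hat{\mathfrak n}\cap(L+L')$. The second identity gives (14), and the first gives (15). Hence $\tilde C$ is a transform of $C$. ∎

Formula (16) uses only $\mathcal T$ and the seed. It requires no recursion and no factorization into elementary steps.

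### 5.2 Invariance of the Poisson pencil

Now take $a=0$, and let $q$, $\tilde q$ and $\mathcal T$ have period $1$ in $x$. We call $\mathcal T$ *nondegenerate* if $E$ has no nonzero periodic flat section.

In that case, the linearized return map of the periodic solution $p$ does not have the eigenvalue $1$. The implicit function theorem continues $p$ to all nearby periodic potentials. This defines a smooth map $\Phi$ near $q$, with $\Phi(q)=\tilde q$.

**Lemma 6.** *For any two periodic variations $Y,Z$ as in (13),*
$$\oint\big[(\sigma_Y,Z\tilde q)-(Y\tilde q,\sigma_Z)+(\sigma_Y,\tilde\nabla\sigma_Z)\big]\,dx=0. \tag{17}$$

*Proof.* Choose periodic $y,\tilde y,z,\tilde z\in\hat{\mathfrak g}$ with
$$\sigma_Y=\mathcal Ty\mathcal T^{-1}-\tilde y,\qquad\sigma_Z=\mathcal Tz\mathcal T^{-1}-\tilde z .$$
By (13),
$$Y\tilde q-\tilde\nabla\tilde y=\mathcal T(Yq-\nabla y)\mathcal T^{-1}, \tag{18}$$
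and likewise for $Z$. Define
$$I=\oint\big[(Yq,z)-(y,Zq)+(y,\nabla z)\big]dx,$$
and define $\tilde I$ by placing tildes on all fields.

Adding $k$ to $y$ adds $\mathcal Tk\mathcal T^{-1}$ to $\tilde y$ and changes $I$ by $-\oint(k,Zq-\nabla z)\,dx$. Adding $k$ to $z$ changes $I$ by $\oint(Yq-\nabla y,k)\,dx$. By (18), $\tilde I$ changes by the same amounts. Hence $\tilde I-I$ is independent of the choices.

The map $y\mapsto\langle\mathcal Ty\mathcal T^{-1}\rangle$ sends polynomials of degree less than $2\deg m$ onto $E$. As a surjective bundle map over the circle, it has a smooth right inverse. So $y,\tilde y,z,\tilde z$ can all be chosen in $L$, and $\tilde I-I$ is a polynomial in $\lambda$.

Choosing instead $y=z=0$ identifies $\tilde I-I$ with the left side of (17). Each term there pairs $\hat{\mathfrak n}$ with $\hat{\mathfrak b}$, so it is $O(\lambda^{-1})$. The polynomial must therefore vanish. ∎

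**Theorem 3 (Bi-Poisson property).** *Let $\mathcal T$ be a nondegenerate periodic Darboux matrix. Each periodic $C$ has a unique transform $\tilde C$ with periodic $\eta$, and every periodic $\tilde C$ arises in this way. Let $\Phi'$ be the derivative of $\Phi$, with adjoint taken for the pairing $\oint(C,\delta q)\,dx$. Then*
$$\Phi'^{\,*}\tilde C=C,\qquad \Phi'P_i\,\Phi'^{\,*}=\tilde P_i,\qquad i=0,1 .$$
*Thus $\Phi$ is a Poisson map for both Drinfeld–Sokolov brackets.*

*Proof.* By nondegeneracy, (14) has a unique periodic solution.

The form $(y,y')_{(-1)}$ on $\hat{\mathfrak g}$ is nondegenerate, and each of $L$ and $L'$ is its own orthogonal. It therefore gives a perfect flat pairing between $E\cong L'/(L\cap L')$ and $L/(L\cap L')$. Conjugation by $\mathcal T$ identifies the latter with the bundle attached to $\mathcal T^{-1}$. So $\mathcal T^{-1}$ is also nondegenerate. The last part of the proof of Theorem 2 then applies with periodic fields, and every periodic $\tilde C$ is a transform.

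Let $\delta q$ be periodic and put $\delta\tilde q=\Phi'\delta q$. We have
$$\mathcal Tc\mathcal T^{-1}=\tilde c+\sigma_0+\lambda\sigma_1,\qquad \mathcal T\delta q\,\mathcal T^{-1}=\delta\tilde q+\tilde\nabla\sigma_\delta .$$
Pair these identities, integrate by parts, and use $\tilde\nabla\tilde c=s\tilde q$. The result is
$$\oint\big[(C,\delta q)-(\tilde C,\delta\tilde q)\big]dx=\sum_{i=0}^1\lambda^i\oint\big[(\sigma_i,\delta\tilde q)-(s_i\tilde q,\sigma_\delta)+(\sigma_i,\tilde\nabla\sigma_\delta)\big]dx .$$
The right side vanishes by Lemma 6. Hence $\Phi'^{\,*}\tilde C=C$.

Since $[s_i,D]=0$, the field $s_ip$ is the periodic solution of the Riccati equation linearized in the direction $P_iC$. By Theorem 1,
$$\Phi'P_iC=s_i\tilde q=\tilde P_i\tilde C .$$
Substituting $C=\Phi'^{\,*}\tilde C$ proves the identity at $q$. Nondegeneracy is an open condition, so the identity holds near $q$. ∎

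**Remark 1.** Nondegeneracy holds whenever the monodromy $\mu(\lambda)=\Psi(1,\lambda)$ is regular semisimple at each pole $\alpha$. To see this, note that the part of $E$ supported at $\alpha$ is a quotient of $\mathfrak g[[\lambda-\alpha]]$, with monodromy induced by $\operatorname{Ad}\mu$. This module is the direct sum of the kernel and the image of $\operatorname{Ad}\mu-1$, and that operator is invertible on its image.

Lift $\mu$ to the simply connected group. There the differentials of the fundamental characters are independent at regular elements [16], so their gradients at $\mu(\lambda)$ span the kernel. Conjugation by $T_0$ turns them into the gradients at $\tilde\mu(\lambda)$, which have no pole. The kernel therefore maps to zero in $E$, and $\operatorname{Ad}\mu-1$ is invertible on $E$.

## 6 Explicit examples

### 6.1 The elementary transformation with a moving pole

For $\mathfrak{sl}_n$ we use the defining representation and discard scalar matrices. Take $f=\sum_iE_{i+1,i}$ and $e=E_{1n}$, and put
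$$T=(\Lambda-\alpha e)\,\mathsf n,\qquad \mathsf n=1+\sum_{i<n}p^iE_{in}.$$
This loop is normalized with $\omega=\Lambda$. We regard $\alpha$ as an additional coordinate on $X$. Then
$$\tau_{p^i}=\frac{E_{i+1,1}}{\lambda-\alpha},\qquad\tau_\alpha=-\frac{E_{11}}{\lambda-\alpha}.$$
Conjugation by $\Lambda-\alpha e$ creates a pole only from the entries $(i,n)$ with $i<n$. Hence this is a Darboux family. It is stable, because $\lambda$ acts on $E_p$ as $\alpha$. Equations (9) and (11) become
$$D_ap^i=\big(\mathsf nB_a(\alpha)\mathsf n^{-1}\big)_{in},\qquad D_a\alpha=0,$$
$$(s_0+\alpha s_1)p^i=\big(\mathsf n\,c(\alpha)\,\mathsf n^{-1}\big)_{in},\qquad (s_0+\alpha s_1)\alpha=0 .$$

For $n=2$ one finds $g=\mathsf n$. To match the normalization of [7], write $s_1p=-4\eta$ and $s_1\alpha=-4\beta$, where $\beta$ is an odd constant. The auxiliary system is
$$\begin{aligned}
p_x&=\alpha-\tfrac12u-p^2,& p_t&=\big[(4\alpha+u)p-\tfrac12u_x\big]_x,\\
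\eta_x&=\beta-\tfrac12C_x-2p\eta,& \eta_t&=\big[(4\beta+C_x)p+(4\alpha+u)\eta-\tfrac12C_{xx}\big]_x .
\end{aligned} \tag{19}$$
The transformation is
$$\tilde u=u+4p_x,\qquad\tilde C=C+4\eta,$$
and the BRST symmetry acts on the auxiliary variables by
$$s_0p=(pC)_x-\tfrac12C_{xx}+4\alpha\eta,\quad s_0\eta=(C\eta)_x-4\beta\eta,\quad s_0\alpha=4\alpha\beta,\quad s_0\beta=0 .$$
As a direct check of equivariance, the equation for $\eta_x$ gives $16\eta\eta_x=16\eta\beta-8\eta C_x$. Hence
$$\tilde C\tilde C_x=CC_x+4(C\eta)_x-16\beta\eta=s_0\tilde C .$$

For $\beta=0$ this is the transformation of [7, Theorem 3]. Theorem 1 shows that the remainder $\tilde\Gamma(t)$ always vanishes, without any decay assumption. It also shows that the transformation commutes with (2) and with the ghost shift.

**Remark 2.** Stability is not automatic. For $\mathfrak{sl}_2$, multiply two elementary loops with poles $\alpha$ and $\alpha+1$, and use the three coordinates $(p,p',\alpha)$. This is a Darboux family. The residues of $\tau_p$ and $\tau_{p'}$ are nilpotent, whereas $\tau_\alpha$ has a non-nilpotent residue at both poles. The class $(\lambda-\alpha)\langle\tau_\alpha\rangle$ has a non-nilpotent residue at only one pole, so it is not in $E_p$. By Theorem 1(b), this family has no equivariant lift.

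### 6.2 Successive Darboux transformations

Let $0<\kappa_1<\dots<\kappa_n$ and $\xi_j=\kappa_jx+4\kappa_j^3t+\delta_j$. Take $\chi_j=\cosh\xi_j$ for odd $j$ and $\chi_j=\sinh\xi_j$ for even $j$. Let $W_j$ be the Wronskian of $\chi_1,\dots,\chi_j$, with $W_0=1$. By Crum's theorem [17], the chain starting at $u=0$ is
$$p^{[j]}=\partial_x\log(W_j/W_{j-1}),\qquad u^{[n]}=4\partial_x^2\log W_n .$$

For odd constants $\zeta_j,\vartheta_j$, put
$$\mathsf d=\sum_j\big(\zeta_j\partial_{\delta_j}+\vartheta_j\partial_{\kappa_j}\big).$$
Apply $\mathsf d$ to the Riccati equations of the $j$-th step. This shows that $\eta^{[j]}=\mathsf dp^{[j]}$ and $\beta_j=2\kappa_j\vartheta_j$ solve (19) with the seed ghost $4\,\mathsf d\,\partial_x\log W_{j-1}$. Hence
$$C^{[n]}=4\,\mathsf d\,\partial_x\log W_n. \tag{20}$$

The function $\partial_{\delta_j}p^{[j]}$ is a nonzero solution of the homogeneous equation at the $j$-th step. By induction, (20) gives all the ghosts that the chain produces from $C=0$.

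For $\vartheta_j=0$, this solves the recursion of [7, Theorem 4] for every $n$ and identifies its ghosts with the phase directions. The parameters $\vartheta_j$ come from the moving poles and add the $n$ velocity directions.

## 7 Discussion and conclusions

### 7.1 Relation with earlier constructions

The bosonic part of Sections 3 and 4 follows the factorization method of [2]. The resulting system is a Darboux covering in the sense of [18]. That a Hamiltonian operator defines a homological vector field is known from [5, 6].

Pencils of differentials are the basis of the bidifferential calculus of Dimakis and Müller-Hoissen [19]. The equation $(s_0+\alpha s_1)\alpha=0$ is the analogue of their equation for the spectral parameter. The description of Hecke correspondences by conormal bundles in [13] is the closest analogue of the identity $\Phi'^{\,*}\tilde C=C$.

To our knowledge, the stability criterion, the uniqueness of the lift and the residue formula are new. The same applies to the bi-Poisson property for arbitrary $\mathfrak g$ and arbitrary poles. For $\mathfrak{sl}_2$ and the elementary transformation, Theorem 3 is the Poisson form of Tabachnikov's theorem [9].

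Theorem 1 is algebraic, and it produces solutions locally in $(x,t)$. We have not studied their global regularity or their real forms. For general $\mathfrak g$, the ghost hierarchy was defined by the flatness conditions (6), and we have not derived it from a gauge-fixed BF action.

### 7.2 Geometric interpretation of the ghost sector

On a stable family, multiplication by $\lambda$ defines a $(1,1)$-tensor on $X$. At $C=0$, the operator $s_1$ is the de Rham differential of $X$, and $-s_0$ is the differential associated with this tensor. The identity $s_0^2=0$ then says that its Nijenhuis torsion vanishes.

The ghost itself is a covector on the space of potentials, and by Theorem 3 it transforms by the cotangent lift. For KdV, the operator $P_1$ is a multiple of $D_x$. This explains why the tangent lift of $v=C_x$ used in [7] is also compatible with the nonlinear BRST symmetry: the Darboux transformation preserves both Hamiltonian operators.
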